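\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\wre}{wr}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The nonsoluble length of a product]{The nonsoluble length of a product of two finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nonsoluble length of a finite group $G=AB$ is at most an absolute constant times the sum of the generalized Fitting heights of $A$ and $B$. Khukhro and Shumyatsky obtained a bound in terms of these heights when $A$ and $B$ have coprime orders. Our bound holds for all factorizations, and its linear growth is best possible. The main step is a theorem on factorized subgroups of wreath products.
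\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A basic problem about a finite group $G$ that is the product of two subgroups $A$ and $B$ is to decide how far the structure of the factors restricts the structure of $G$. Wielandt~\cite{wielandt} and Kegel~\cite{kegel} proved that $G$ is soluble if $A$ and $B$ are nilpotent, the former for factors of coprime orders and the latter in general. If $A$ and $B$ are only soluble, then $G$ need not be, and its possible nonabelian composition factors were found by Kazarin~\cite{kazarin}. The maximal factorizations of almost simple groups were determined by Liebeck, Praeger and Saxl~\cite{lps}. Casolo, Jabara and Spiga~\cite{cjs} bounded the Fitting height of a soluble product of subgroups of coprime orders.

This paper concerns the number of nonsoluble layers of $G$. Consider the normal series of $G$ in which each factor is soluble or a direct product of nonabelian simple groups. The least number of nonsoluble factors in such a series is the \textbf{nonsoluble length} $\lambda(G)$. A finite group is \textbf{quasinilpotent} if it equals its generalized Fitting subgroup. The \textbf{generalized Fitting height} $h^*(G)$ is the least length of a normal series with quasinilpotent factors; for soluble groups it is the Fitting height.

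Khukhro and Shumyatsky~\cite{ksfact} proved that if $G=AB$ and $\gcd(|A|,|B|)=1$, then $\lambda(G)$ is bounded in terms of $h^*(A)$ and $h^*(B)$. This is a counterpart of Wielandt's theorem for factors of arbitrary height. It leaves open whether the counterpart of Kegel's theorem holds, that is, whether coprimality can be dropped. Mutually permutable products were treated by Murashka and Vasil'ev~\cite{mv}. For unrestricted products we know of no earlier bound, even when both factors have Fitting height two. We solve the problem here, with a linear bound.

In the coprime case, every normal subgroup of $G$ is the product of its intersections with $A$ and $B$, and so is every simple direct factor of such a subgroup. This fails in general (Example~\ref{ex3}). We replace it with an idea of Daldegan and Schneider~\cite{ds}, who showed that a transitive nonabelian characteristically simple subgroup of a wreath product in product action lies in the base group. They combine two observations. A subgroup of the base group is diagonal along the orbits of any group that centralizes it, and so it is small. By Legendre's formula, the group permuting the coordinates cannot supply the prime powers that are then missing. Applying these observations to the sections of a normal series gives our first theorem.

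The word \emph{thin} is defined in Definition~\ref{thin}. It means \emph{trivial}, unless $S$ is an alternating group of large degree.

\begin{theorem}\label{wreath}
Set $D=400^4$. Let $S$ be a nonabelian finite simple group, let $\Lambda$ be a nonempty finite set, and suppose that
$$
S^\Lambda\leq G=AB\leq\aut(S)\wre\sym(\Lambda).
$$
Fix a normal series with quasinilpotent factors in each of $A$ and $B$. Then, for at least $|\Lambda|/60$ points $\omega\in\Lambda$, one of the two series has a term $U$ such that
\begin{enumerate}
\item the orbit $\omega^U$ has length at most $D$; and
\item the group of automorphisms induced by the stabilizer $U_\omega$ on the simple factor indexed by $\omega$ is not thin.
\end{enumerate}
\end{theorem}

Theorem~\ref{wreath} speaks only of a proportion of the simple factors of one chief factor. An inequality for fixed point ratios (Lemma~\ref{transitive}) lets us add up these proportions over the layers of an arbitrary group. This yields the main result.

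\begin{theorem}\label{main}
There is an absolute constant $C$ such that every finite group $G$ that is the product of two subgroups $A$ and $B$ satisfies
$$
\lambda(G)\leq C\bigl(h^*(A)+h^*(B)\bigr).
$$
\end{theorem}

In particular, products of two finite metanilpotent groups have bounded nonsoluble length. The bound in Theorem~\ref{main} is best possible up to the value of $C$, even for soluble factors of coprime orders. The proof gives an explicit but very large $C$, which we have not tried to optimize. Both theorems depend on the classification of the finite simple groups.

We record two consequences for transitive subgroups.

\begin{corollary}\label{cor1}
If a finite permutation group $G$ has a transitive subgroup $H$, then $\lambda(G)\leq C(h^*(H)+h^*(G_\alpha))$ for every point $\alpha$.
\end{corollary}

A finite group is soluble if its holomorph has a regular subgroup that is abelian (Byott~\cite{byott}) or, more generally, nilpotent (Tsang and Qin~\cite{tq}). The next corollary covers all transitive subgroups.

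\begin{corollary}\label{cor2}
If $N$ is a finite group and $H$ is a transitive subgroup of $\hol(N)$, then $\lambda(N)\leq 2C\,h^*(H)$. In particular, this inequality holds if $N$ is the additive group and $H$ is the multiplicative group of a finite skew brace.
\end{corollary}

Sections~\ref{sect:prelim} and~\ref{sect:fpr} contain auxiliary results. The examples in Section~\ref{sect:examples} mark the limits of Theorem~\ref{main}. We prove Theorem~\ref{wreath} in Section~\ref{sect:wreath} and the other statements in Section~\ref{sect:main}.

\section{Normal series, strips and orders of simple groups}\label{sect:prelim}

All groups are finite and all logarithms are to base $2$. If $G$ acts on $\Omega$, then $G^\Omega$ is the induced permutation group. For a nonabelian simple group $S$, we write $S^\Lambda=\prod_{\omega\in\Lambda}S_\omega$ for a direct power, and we identify $\aut(S^\Lambda)$ with $\aut(S)\wre\sym(\Lambda)$. For a prime $r$, let $v_r(G)$ be the exponent of $r$ in $|G|$. Legendre's formula gives, for $n\geq 1$,
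\begin{equation}\label{legendre}
v_r(\sym(n))\leq\frac{n-1}{r-1}.
\end{equation}
Since a group $X$ has a generating set of size at most $\log|X|$, we also have
\begin{equation}\label{autbound}
\log|\aut(X)|\leq(\log|X|)^2.
\end{equation}

We use the following standard properties of $\lambda$; see~\cite{kslength}. If $N\unlhd G$, then $\lambda(N)$ and $\lambda(G/N)$ are at most $\lambda(G)$, and $\lambda(G)\leq\lambda(N)+\lambda(G/N)$. The nonsoluble length of a subdirect product is the maximum of the nonsoluble lengths of the factors.

Quotients of quasinilpotent groups are quasinilpotent. A quasinilpotent group is the product of its Fitting subgroup and its components. A component of a group centralizes each normal subgroup that does not contain it~\cite[Section~6.5]{kurzweil}. Finally, $\out(S)$ is soluble for each nonabelian simple group $S$ (Schreier's Conjecture).

The first lemma is a version for sections of the diagonal argument in~\cite[Section~5]{ds}. If $X\leq\aut(S)^\Lambda$, then $X^{(\omega)}$ denotes its projection to the coordinate $\omega$.

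\begin{lemma}\label{strips}
Let $A\leq\aut(S)\wre\sym(\Lambda)$ be transitive on $\Lambda$, and let $Y\leq X$ be normal subgroups of $A$ contained in $\aut(S)^\Lambda$. Suppose that $P\leq A$ has $k$ orbits on $\Lambda$ and that $[X,P]\leq Y$. Then $|X|$ divides $|Y^{(\omega)}|^{|\Lambda|}\,|X^{(\omega)}|^k$ for each $\omega\in\Lambda$.
\end{lemma}
\begin{proof}
The orders of $X^{(\omega)}$ and $Y^{(\omega)}$ do not depend on $\omega$. The group $A$ acts on $\prod_\omega X^{(\omega)}/Y^{(\omega)}$, and $P$ centralizes the image of $X$ in this product. Hence an element of the image that is trivial in one coordinate is trivial on the whole $P$-orbit of that coordinate. So the image embeds into a product of $k$ of the factors. The kernel lies in $\prod_\omega Y^{(\omega)}$.
\end{proof}

A nilpotent normal subgroup with long orbits allows us to improve on~\eqref{legendre}.

\begin{lemma}\label{nilpotent}
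Let $r$ be a prime and let $A$ be a transitive permutation group of degree $n$. If $A$ has a nilpotent normal $r'$-subgroup $P$ with orbits of length $e$, then
$$
v_r(A)\leq\frac ne\Bigl((\log e)^2+\frac1{r-1}\Bigr).
$$
\end{lemma}
\begin{proof}
Let $R$ be a Sylow $r$-subgroup of the kernel of $A$ on the set of $P$-orbits. By~\eqref{legendre}, it is enough to show that $\log|R^\Delta|\leq(\log e)^2$ for each $P$-orbit $\Delta$. Replace $P$ and $R$ by $P^\Delta$ and $R^\Delta$. As $r\nmid e$, the group $R$ fixes some $\alpha\in\Delta$. Put $P_0=P_\alpha$ and $P_{i+1}=N_P(P_i)$. This chain is $R$-invariant and reaches $P$, and the orders of its factors have product $e$.

Suppose that $x\in R$ centralizes every $P_{i+1}/P_i$. By coprime action, $P=P_\alpha C_P(x)$. Thus $x$ fixes $\alpha$ and has a transitive centralizer, so $x=1$. Hence $R$ embeds into $\prod_i\aut(P_{i+1}/P_i)$, and~\eqref{autbound} completes the proof.
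\end{proof}

For a nonabelian simple group $S$ and a prime $r$ dividing $|S|$, set
$$
m_r=2v_r(S)+v_r(\out(S))+\frac1{r-1}.
$$
Since $4$ divides $|S|$, we have
\begin{equation}\label{mr}
m_r\geq 2v_r(S)\geq 2\qquad\text{and}\qquad (r-1)m_r\geq 5.
\end{equation}

\begin{lemma}\label{primes}
There is a set $\pi$ of three prime divisors of $|S|$ such that
$$
\sum_{r\in\pi}\frac{2v_r(S)}{m_r}\geq\frac{32}{15}.
$$
\end{lemma}
\begin{proof}
We first recall why some prime divisor of $|S|$ does not divide $|\out(S)|$. By Burnside's theorem, $|S|$ has at least three prime divisors, so we may assume that $\out(S)$ is not a $\{2,3\}$-group. Then $S$ is of Lie type over a field of order $q=p^f$. Let $e$ be the largest index of a cyclotomic polynomial in $q$ occurring in the order formula of $S$. Either $S=\mathrm{PSL}_2(q)$, $e=2$ and $|\out(S)|$ divides $2f$; or $e\geq3$ and every prime divisor of $|\out(S)|$ divides $6f(q^2-1)$. If $ef=2$ or $p^{ef}=64$, then $\out(S)$ is a $\{2,3\}$-group. Hence Zsigmondy's theorem supplies a primitive prime divisor of $p^{ef}-1$. It is congruent to $1$ modulo $ef$, and it does not divide $q^2-1$ if $e\geq 3$. So it divides $|S|$ but not $|\out(S)|$.

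Let $\pi$ consist of such a prime and two other prime divisors of $|S|$. The first prime satisfies $m_r\leq\frac52v_r(S)$. By~\cite[Lemma~3.1]{lntt}, every prime divisor $r$ of $|S|$ satisfies $v_r(\out(S))<v_r(S)$, and therefore $m_r\leq3v_r(S)$. So the sum is at least $\frac45+\frac23+\frac23=\frac{32}{15}$.
\end{proof}

Permutations of small support in alternating groups need separate treatment. For the rest of the paper, fix $\eps=1/3000$.

\begin{definition}\label{thin}
Let $S$ be a nonabelian simple group.
\begin{enumerate}
\item[(i)] An automorphism of $S$ is \textbf{small} if it is trivial, or if $S\cong\alt(m)$ with $m\geq7$ and it is induced by a permutation that moves fewer than $\eps m$ points. Otherwise it is \textbf{large}.
\item[(ii)] A subgroup of $\aut(S)$ is \textbf{thin} if less than one third of its elements are large.
\item[(iii)] An element $u$ acting as an automorphism on $S^\Lambda$ is \textbf{active} at $\omega\in\Lambda$ if $u$ moves $\omega$, or if $u$ fixes $\omega$ and induces a large automorphism of $S_\omega$.
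\end{enumerate}
\end{definition}

\begin{lemma}\label{thinorder}
If $H\leq\aut(S)$ is thin, then $v_r(H)\leq16\eps\,v_r(S)$ for every prime $r$ dividing $|S|$.
\end{lemma}
\begin{proof}
We may assume that $H\neq1$. Then $S\cong\alt(m)$ with $m\geq7$, and $H\leq\sym(m)$. Suppose that $H$ moves $t$ points. On average an element of $H$ moves at least $t/2$ points, so at least one third of the elements move at least $t/4$ points. Thus $t<4\eps m$, and~\eqref{legendre} gives $v_r(H)\leq4\eps m/(r-1)\leq 8\eps m/r$. On the other hand, $v_r(S)\geq\lfloor m/r\rfloor\geq m/(2r)$.
\end{proof}

\section{Fixed points in transitive permutation groups}\label{sect:fpr}

Write $\fpr(u,\Omega)$ for the proportion of the points of $\Omega$ fixed by $u$. In this section we bound this ratio in terms of the action of $u$ on a nonabelian chief factor. We use the O'Nan--Scott Theorem~\cite[Chapter~7]{psbook} and the following two results.

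\begin{theorem}[Liebeck and Saxl~\cite{ls}]\label{mindeg}
Let $P$ be a primitive permutation group on $\Delta$. Then $\fpr(u,\Delta)\leq2/3$ for all $u\in P\setminus\{1\}$, unless $\alt(m)^t\leq P\leq\sym(m)\wre\sym(t)$ in product action, where $m\geq5$, $t\geq 1$ and $\sym(m)$ acts on the $k$-element subsets of $\{1,\ldots,m\}$ for some $k$.
\end{theorem}

\begin{theorem}[\cite{fgg,ggkp}]\label{four}
An element of a finite group lies in the soluble radical if and only if any four of its conjugates generate a soluble subgroup.
\end{theorem}

Put $\theta=1-\eps/2$. We begin with chief factors in the socle, where the computations are of a standard kind.

\begin{lemma}\label{socle}
Let $P$ be a primitive permutation group on $\Delta$ and let $N$ be a nonabelian minimal normal subgroup of $P$. If $u\in P$ is active at exactly $w$ simple factors of $N$, then $\fpr(u,\Delta)\leq\theta^w$.
\end{lemma}
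\begin{proof}
Assume that $w\geq1$ and that $u$ fixes a point $\alpha$. Let $T$ be a simple factor of $N$. A cycle of $u$ of length $l\geq2$ on the simple factors contributes at least $|T|^{l-1}\geq5^l$ to the index $|N:C_N(u)|$. A fixed factor at which $u$ is active contributes at least $5$. If $N$ is regular, then $\fpr(u,\Delta)=|N:C_N(u)|^{-1}\leq5^{-w}$. Otherwise $N=\soc(P)$ and there are three cases.

\medskip\noindent\textbf{$P$ is almost simple.}
Here $w=1$. By Theorem~\ref{mindeg}, we may assume that $\alt(m)\leq P\leq\sym(m)$ acts on $k$-subsets. Then $u$ moves at least $\eps m$ of the $m$ points. Choose uniformly a $k$-subset $X$, a point $x\in X$ and a point $y\notin X$, and set $X'=(X\setminus\{x\})\cup\{y\}$. Both $X'$ and $x$ are uniformly distributed. If $u$ fixes $X$ and $X'$, then it fixes $x$. Hence $\eps\leq2(1-\fpr(u,\Delta))$, as required.

\medskip\noindent\textbf{$P$ has simple diagonal type.}
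Here $N=T^k$ and $N_\alpha\cong T$ is a full diagonal subgroup. If $w\leq2$, then Theorem~\ref{mindeg} suffices. For $w\geq3$ it is enough to prove that $\fpr(u,\Delta)\leq5^{2-w}$.

If $u$ fixes all the simple factors, then it acts coordinatewise on $\Delta=T^{k-1}$ as a nontrivial automorphism of $T$. So $\fpr(u,\Delta)\leq5^{1-k}\leq5^{1-w}$. Otherwise some cycle has length $l\geq2$ and contributes at least $|T|\,5^{l-2}$ to $|N:C_N(u)|$. For $x\in N$, the point $\alpha^x$ is fixed by $u$ exactly when $xux^{-1}u^{-1}\in N_\alpha$, and this commutator takes each value at most $|C_N(u)|$ times. Thus
$$
\fpr(u,\Delta)\leq\frac{|T|}{|N:C_N(u)|}\leq5^{2-w}.
$$

\medskip\noindent\textbf{$P$ has product action or compound diagonal type.}
Here $P\leq P_0\wre\sym(t)$ acts on $\Delta=\Gamma^t$ and $N=\soc(P_0)^t$, where $P_0$ is a primitive group on $\Gamma$ of one of the two previous types. If $\soc(P_0)=T^k$, then $|\Gamma|\geq5^k$. The ratio $\fpr(u,\Delta)$ is a product of contributions from the cycles of $u$ on the $t$ coordinates. A cycle of length $l\geq2$ involves $kl$ simple factors and contributes at most $|\Gamma|^{1-l}\leq5^{-kl/2}\leq\theta^{kl}$. A fixed coordinate is covered by the previous cases.
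\end{proof}

Chief factors above the socle are handled by a lemma on linear groups. Its proof uses the familiar device of generating a direct power with logarithmically many elements; compare~\cite{wiegold}.

\begin{lemma}\label{linear}
Let $V$ be a finite vector space, let $X\leq\mathrm{GL}(V)$, and let $M/R=S^\Lambda$ be a nonabelian chief factor of $X$. If $u\in X$ is active at exactly $w$ points of $\Lambda$ and $d=\log|[V,u]|$, then $w\leq(20d)^4$.
\end{lemma}
\begin{proof}
Assume that $w\geq1$, and let $\Sigma$ be the set of points at which $u$ is active. There is $m\in M$ such that the image of $x=m^{-1}m^u$ in $S^\Lambda$ has a nontrivial coordinate $x_\omega$ at every $\omega\in\Sigma$. Indeed, at a fixed point we choose a coordinate of $m$ not centralized by $u$, and along a nontrivial cycle we choose the coordinates in turn, avoiding at most two values each time. Note that $\log|[V,x]|\leq2d$. By Theorem~\ref{four}, for each $\omega\in\Sigma$ there are conjugates $x_{\omega,1},x_{\omega,2},x_{\omega,3}$ of $x_\omega$ that generate, together with $x_\omega$, a nonsoluble subgroup $Z_\omega$ of $S_\omega$.

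Set $k=1+\lfloor\log w\rfloor$ and label the points of $\Sigma$ with distinct binary words of length $k$. Prescribing one digit defines $2k$ subsets $I$ of $\Sigma$. For each such $I$ and each $j\in\{1,2,3\}$, choose an $M$-conjugate $y_{I,j}$ of $x$ whose coordinate is $x_{\omega,j}$ at $\omega\in I$ and $x_\omega$ at $\omega\in\Sigma\setminus I$. Let $Y$ be generated by $x$ and all the $y_{I,j}$, and let $\overline Y$ be its image in $S^\Sigma$. Then $\overline Y$ projects onto each $Z_\omega$.

Let $Y_I$ be the normal closure in $\overline Y$ of the images of the three elements $x^{-1}y_{I,j}$. It is trivial outside $I$. Its projection at $\omega\in I$ is normal in $Z_\omega$ with cyclic quotient, and so contains the last term $Z_\omega^{(\infty)}\neq1$ of the derived series. The iterated commutator of the $Y_I$ with $\omega\in I$ is therefore trivial outside $\omega$ and contains $Z_\omega^{(\infty)}$. Hence $\overline Y$ contains $\prod_{\omega\in\Sigma}Z_\omega^{(\infty)}$ as a normal subgroup, and $Y$ has at least $w$ nonabelian composition factors.

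Now $W=[V,Y]$ satisfies $\log|W|\leq2d(6k+1)\leq14kd$. The kernel of $Y$ on $W$ is abelian, since it also acts trivially on $V/W$. So $60^w\leq|\aut(W)|$, and~\eqref{autbound} gives $5w\leq(14kd)^2$. As $k\leq3w^{1/4}$, we obtain $w^{1/2}\leq400d^2$.
\end{proof}

Put $\delta=(\eps/40)^4/24$.

\begin{lemma}\label{primitive}
Let $P$ be a primitive permutation group on $\Delta$ with a nonabelian chief factor $S^\Lambda$. If $u\in P$ is active at exactly $w$ points of $\Lambda$, then $\fpr(u,\Delta)\leq1/(1+\delta w)$.
\end{lemma}
\begin{proof}
Let $K$ be the centralizer of the chief factor. Then $P/K$ has a unique minimal normal subgroup, which is $P$-isomorphic to $S^\Lambda$. If a minimal normal subgroup of $P$ is not contained in $K$, then it is also $P$-isomorphic to $S^\Lambda$. In this case Lemma~\ref{socle} applies, and $\theta^{-w}\geq1+\eps w/2\geq1+\delta w$.

Suppose that $\soc(P)\leq K$, and let $N$ be a minimal normal subgroup of $P$. If $N$ is abelian, set $V=N$. Otherwise let $V$ be the permutation module over $\mathbb F_2$ on the simple factors of $N$. In both cases the kernel of $P$ on $V$ is soluble modulo $\soc(P)$, and so it lies in $K$. Thus $S^\Lambda$ is $P$-isomorphic to a chief factor of the linear group induced on $V$. With $d=\log|[V,u]|$, Lemma~\ref{linear} gives $w\leq(20d)^4$.

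If $N$ is abelian, then it is regular, and $\fpr(u,\Delta)\leq|C_V(u)|/|V|=2^{-d}$. If $N$ is nonabelian, then $u$ moves at least $d$ of its simple factors, and we use Lemma~\ref{socle}. Either way $\fpr(u,\Delta)\leq\theta^d$. Finally,
\[
\theta^{-d}\geq\exp(\eps d/2)\geq1+\frac{(\eps d/2)^4}{24}\geq1+\delta w.\qedhere
\]
\end{proof}

We can now treat an arbitrary transitive action.

\begin{lemma}\label{transitive}
Let $G$ act transitively on $\Omega$, and let $K$ be a normal subgroup containing the kernel of the action. Suppose that $G/K$ has a unique minimal normal subgroup $M/K=S^\Lambda$, which is nonabelian. For $u\in G$, let $\iota(u)$ be the proportion of the points of $\Lambda$ at which $u$ is not active. Then there is a $G$-orbit $\mathcal S$ of subsets of $\Lambda$, of some size $s\geq1$, such that
$$
\fpr(u,\Omega)\leq\eta\fpr(u,\mathcal S)+(1-\eta)\,\iota(u)\quad\text{for all }u\in G,
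$$
where $\eta=1/(1+\delta s)$.
\end{lemma}
\begin{proof}
Take a maximal chain of $G$-invariant partitions of $\Omega$, starting with the partition into singletons. Consider the last one whose kernel lies in $K$. Passing to the action on a partition does not decrease fixed point ratios, so we may replace $\Omega$ by this partition and factor out its kernel. Now $G$ is faithful on $\Omega$ and has a block system $\mathcal B$, possibly $\{\Omega\}$, with two properties: the stabilizer of each block is primitive on that block, and the kernel $L$ of $G$ on $\mathcal B$ is not contained in $K$.

Set $M_0=L\cap M$. Since $M\leq LK$ and $M/K$ is perfect, $M=[L,M]K=M_0K$. For $\Delta\in\mathcal B$, let $Z_\Delta$ be the kernel of $M_0$ on $\Delta$. If every $Z_\Delta$ mapped onto $M/K$, then so would the iterated commutator of all of them. But that commutator lies in $\bigcap_\Delta Z_\Delta=1$. So we may choose $\Delta$ such that the image of $Z_\Delta$, which is a normal subgroup of $S^\Lambda$, omits some simple factors.

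Let $H$ be the setwise stabilizer of $\Delta$, and let $\Sigma\subseteq\Lambda$ be an $H$-orbit of omitted factors. The projection $M_0\to S^\Sigma$ is surjective and $H$-equivariant, and its kernel contains $Z_\Delta$. Since $M_0/Z_\Delta\cong M_0^\Delta\unlhd H^\Delta$, the group $S^\Sigma$ is $H$-isomorphic to a chief factor of the primitive group $H^\Delta$.

Put $s=|\Sigma|$ and $\mathcal S=\{\Sigma^g\mid g\in G\}$. For $x\in G$, let $w(x)$ be the number of points of $\Sigma$ at which $x$ is active. If $x\in H$, then Lemma~\ref{primitive} and the convexity of $t\mapsto1/(1+\delta t)$ on $[0,s]$ give
$$
\fpr(x,\Delta)\leq\eta+(1-\eta)\Bigl(1-\frac{w(x)}s\Bigr).
$$
If $x\notin H$, then $x$ fixes no point of $\Delta$. Now take $x=u^g$ and average over $g\in G$. The proportion of the points of $\Delta$ fixed by $x$ has average $\fpr(u,\Omega)$. The probability that $x\in H$ is at most $\fpr(u,\mathcal S)$. The nonnegative quantity $1-w(x)/s$ has average $\iota(u)$, because $G$ is transitive on $\Lambda$. The lemma follows.
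\end{proof}

\section{Examples of factorized groups}\label{sect:examples}

The following constructions are standard. The first two show that several natural strengthenings of Theorem~\ref{main} are false. The third shows what changes when coprimality is dropped.

\begin{example}[Linear growth]\label{ex1}
Let $G$ be the iterated wreath product of $n$ copies of $\alt(5)$, so that $\lambda(G)=n$. Let $A$ and $B$ be the corresponding iterated wreath products of the subgroups $\alt(4)$ and $C_5$, both acting on five points. Their orders are coprime with product $|G|$, so $G=AB$. Both factors are soluble, $h^*(A)\leq2n$ and $h^*(B)=1$. Hence no bound of sublinear growth is possible. There is also no bound in terms of $\lambda(A)$ and $\lambda(B)$, or in terms of the height of just one factor. Since $A$ is the product of two Sylow subgroups, $G$ is a product of three nilpotent subgroups. So Theorem~\ref{main} does not extend to three factors.
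\end{example}

\begin{example}[Soluble layers]\label{ex2}
An iterated wreath product of copies of $\sym(3)$ is the product of two Sylow subgroups, and its Fitting height can be arbitrarily large. Thus $\lambda(G)$ cannot be replaced by $h^*(G)$ in Theorem~\ref{main}.
\end{example}

\begin{example}[Factors that are not coprime]\label{ex3}
The group $\sym(5)$ is the product of $\sym(3)\times\sym(2)$ and $\mathrm{AGL}_1(5)$. The intersections of these subgroups with $\alt(5)$ have a product of size $30$, so the socle does not inherit the factorization.

Next, $\alt(5)\wre C_2$ is the product of $B=\alt(4)\times C_5$ and $A=\{(x,x)\mid x\in\alt(5)\}\times C_2$. Here $A$ is quasinilpotent, interchanges the two simple factors of the socle, and meets each of them trivially.
\end{example}

\section{The proof of Theorem~\ref{wreath}}\label{sect:wreath}

Assume the hypotheses of Theorem~\ref{wreath} and set $N=S^\Lambda$. Call $\omega\in\Lambda$ \textbf{$A$-good} if some term of the series of $A$ satisfies conditions (1) and (2) at $\omega$, and define \textbf{$B$-good} in the same way. The terms are normal in $A$, so the $A$-good points form a union of $A$-orbits.

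Choose $\pi$ as in Lemma~\ref{primes}. For a set $O$ and a subgroup $X\leq\aut(S^O)$, define the \textbf{weight} of $X$ by
$$
\wt(X)=\sum_{r\in\pi}\frac{v_r(X)+v_r(X\cap S^O)}{m_r}.
$$
We compare a lower bound for $\wt(A)+\wt(B)$ with upper bounds obtained orbit by orbit.

\medskip\noindent\emph{Claim 1.} $\wt(A)+\wt(B)\geq\frac{32}{15}|\Lambda|$.

\medskip\noindent\emph{Proof of Claim 1.}
The order of $G$ divides $|A||B|$, and $|B:B\cap N|$ divides $|G:N|$. Hence $|N|$ divides $|A||B\cap N|$. By symmetry, $|N|$ also divides $|A\cap N||B|$. So, for each $r\in\pi$,
$$
v_r(A)+v_r(A\cap N)+v_r(B)+v_r(B\cap N)\geq2|\Lambda|\,v_r(S).
$$
Divide by $m_r$, sum over $\pi$ and apply Lemma~\ref{primes}.

\medskip
For an $A$-orbit $O\subseteq\Lambda$, let $A(O)$ be the image of $A$ in $\aut(S^O)$.

\medskip\noindent\emph{Claim 2.} $\wt(A)\leq\sum_O\wt(A(O))$, and $\wt(A(O))\leq3|O|$ for each orbit $O$.

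\medskip\noindent\emph{Proof of Claim 2.}
The group $A$ embeds into $\prod_OA(O)$, and $A\cap N$ embeds into $\prod_O(A(O)\cap S^O)$. This gives the first inequality. By~\eqref{legendre} and the definition of $m_r$, each of the three summands of $\wt(A(O))$ is at most $|O|$.

\medskip\noindent\emph{Claim 3.} If the points of the orbit $O$ are not $A$-good, then $\wt(A(O))\leq1.031\,|O|$.

\medskip\noindent\emph{Proof of Claim 3.}
Replace $A$ and its series by their images in $\aut(S^O)$, and set $n=|O|$. Put $K=A\cap\aut(S)^O$ and $L=A\cap S^O$. Then
$$
\wt(A)=\sum_{r\in\pi}\frac{a_r}{m_r},\qquad\text{where}\quad a_r=v_r(A^O)+v_r(K)+v_r(L).
$$

Suppose first that $n\leq D$. Then $A$ itself satisfies condition~(1), so each $A_\omega$ induces a thin group on $S_\omega$. By Lemma~\ref{thinorder} and~\eqref{legendre}, $a_r\leq32\eps n\,v_r(S)+n/(r-1)$. Now~\eqref{mr} gives $\wt(A)\leq(48\eps+\frac35)n<n$.

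Suppose from now on that $n>D$. The series has consecutive terms $U<H$ such that the $U$-orbits on $O$ have length at most $D$ and the $H$-orbits have length greater than $D$. Each $U_\omega$ induces a thin group on $S_\omega$. Let $F/U$ be the Fitting subgroup of the quasinilpotent group $H/U$. Let $E/U$ be the product of those components of $H/U$ that act nontrivially on the set of $U$-orbits. Both $E$ and $F$ are normal in $A$.

Let $\overline O$ be the set of $E$-orbits on $O$, let $d$ be their length, and put $\bar n=|\overline O|=n/d$. All components of $H/U$ act trivially on $\overline O$, so $H^{\overline O}=F^{\overline O}$ is nilpotent. If its orbits have length $e$, then
\begin{equation}\label{de}
de>D.
\end{equation}

Fix $r\in\pi$. Let $F_r/U$ be the Hall $r'$-subgroup of $F/U$, and let $e_r$ be the largest divisor of $e$ coprime to $r$. The orbits of $F_r$ on $\overline O$ have length $e_r$. Hence $P=F_rE$ has $\bar n/e_r$ orbits on $O$.

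We first bound the part of $A$ in the base group. Let $X$ be $K$ or $L$, and put $Y=X\cap F_r$. The normal subgroup $XU/U$ of $A/U$ acts trivially on the set of $U$-orbits. So it contains none of the components in $E/U$, and therefore centralizes them. Thus $[X,E]\leq X\cap U\leq Y$. Since also $[X,F_r]\leq Y$, we have $[X,P]\leq Y$. Moreover, $Y/(X\cap U)$ is an $r'$-group, and $(X\cap U)^{(\omega)}$ lies in a thin group. By Lemma~\ref{thinorder}, $v_r(Y^{(\omega)})\leq16\eps\,v_r(S)$. Applying Lemma~\ref{strips} to $K$ and to $L$ gives
\begin{equation}\label{base}
v_r(K)+v_r(L)\leq32\eps n\,v_r(S)+\frac{\bar n}{e_r}\bigl(v_r(\aut(S))+v_r(S)\bigr).
\end{equation}

Next we bound $A^O$. Its kernel on $\overline O$ embeds into $\sym(d)^{\bar n}$. Lemma~\ref{nilpotent} applies to $A^{\overline O}$ and its normal subgroup $F_r^{\overline O}$. Together with~\eqref{legendre}, this gives
\begin{equation}\label{top}
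v_r(A^O)\leq\frac{n-\bar n}{r-1}+\frac{\bar n}{e_r}\Bigl((\log e_r)^2+\frac1{r-1}\Bigr).
\end{equation}
Adding~\eqref{base} and~\eqref{top} and using~\eqref{mr}, we find that
$$
\frac{a_r}{m_r}\leq16\eps n+\frac{n-\bar n}5+\bar n\,g(e_r),\qquad\text{where}\quad g(x)=\frac{1+\frac12(\log x)^2}x.
$$

For positive integers $x$, we have $g(x)\leq\min\{1,3x^{-1/2}\}$. The $r$-part of $e$ exceeds $\sqrt e$ for at most one prime $r$, so at least two primes in $\pi$ satisfy $e_r\geq\sqrt e$. Hence $\sum_{r\in\pi}g(e_r)\leq1+6e^{-1/4}$. By~\eqref{de}, $\bar ne^{-1/4}\leq n(de)^{-1/4}<n/400$. Therefore
$$
\wt(A)\leq48\eps n+\tfrac35(n-\bar n)+\bar n+\tfrac6{400}n\leq(0.016+1+0.015)\,n,
$$
which proves Claim 3.

\medskip
Return to the original groups $A$ and $B$. Let $\alpha$ and $\beta$ be the proportions of $A$-good and $B$-good points in $\Lambda$. Claims 2 and 3 give $\wt(A)\leq(1.031+2\alpha)|\Lambda|$, and likewise $\wt(B)\leq(1.031+2\beta)|\Lambda|$. By Claim 1,
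$$
\alpha+\beta\geq\frac{16}{15}-1.031>\frac1{30}.
$$
So $\alpha$ or $\beta$ exceeds $1/60$, and Theorem~\ref{wreath} is proved.\qed

\section{The proofs of Theorem~\ref{main} and Corollaries~\ref{cor1} and~\ref{cor2}}\label{sect:main}

We attach to each transitive action of $G$ a number that is at most $h^*(A)+h^*(B)$, and we show that each nonsoluble layer contributes a fixed amount to it. This accounting is in the spirit of the theorem of Ab\'ert and Vir\'ag~\cite{av} that soluble groups acting on the $p$-adic tree have Hausdorff dimension zero.

\begin{proof}[The proof of Theorem~\ref{main}]
Choose normal series of $A$ and $B$ with quasinilpotent factors and of lengths $h^*(A)$ and $h^*(B)$. List their nontrivial terms as $U_1,\ldots,U_h$, where $h=h^*(A)+h^*(B)$. For a transitive $G$-set $\Omega$, define
$$
\Phi(\Omega)=\sum_{i=1}^h\frac1{|U_i|}\sum_{u\in U_i}\bigl(1-\fpr(u,\Omega)\bigr).
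$$
Then $0\leq\Phi(\Omega)\leq h$. Put $c=1/(180D)$ and $\gamma=\delta c/3$. We show that
\begin{equation}\label{potential}
\Phi(\Omega)\geq\gamma\,\lambda(G^\Omega)
\end{equation}
for every transitive $G$-set $\Omega$. For the regular action, this gives the theorem with $C=1/\gamma$.

We use induction on $|G^\Omega|$. Let $n=\lambda(G^\Omega)$; we may assume that $n\geq1$. Among the normal subgroups $K$ that contain the kernel of the action and satisfy $\lambda(G/K)=n$, choose a maximal one. Every proper quotient of $G/K$ has smaller nonsoluble length. So $G/K$ is not a subdirect product of proper quotients, and it has no nontrivial soluble normal subgroup. Thus $G/K$ has a unique minimal normal subgroup $M/K=S^\Lambda$, which is nonabelian, and
$$
S^\Lambda\leq G/K\leq\aut(S)\wre\sym(\Lambda).
$$
Let $\iota$, $\mathcal S$, $s$ and $\eta$ be as in Lemma~\ref{transitive}.

The kernel of $G/K$ on $\Lambda$ is an extension of $S^\Lambda$ by a soluble group, so $\lambda(G^\Lambda)\geq n-1$. The members of $\mathcal S$ cover $\Lambda$, so the kernel of $G^\Lambda$ on $\mathcal S$ is a subdirect product of permutation groups of degree $s$. By~\eqref{legendre} with $r=2$, each of these has fewer than $s$ nonabelian composition factors. Hence $\lambda(G^{\mathcal S})\geq n-1-s$. Both $G^\Lambda$ and $G^{\mathcal S}$ are transitive and are proper quotients of $G^\Omega$. By induction,
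\begin{equation}\label{induction}
\Phi(\Lambda)\geq\gamma(n-1)\qquad\text{and}\qquad\Phi(\mathcal S)\geq\gamma(n-1-s).
\end{equation}

For $\omega\in\Lambda$, let $p_i(\omega)$ be the proportion of the elements of $U_i$ that fix $\omega$ and induce a large automorphism of $S_\omega$. Apply Theorem~\ref{wreath} to $G/K$ and the images of the two series. The trivial group is thin, so the terms supplied by that theorem are images of some of the $U_i$. Hence, for at least $|\Lambda|/60$ points $\omega$, there is an $i$ with $p_i(\omega)\geq1/(3D)$. By Definition~\ref{thin}(iii), it follows that
$$
\sum_{i=1}^h\frac1{|U_i|}\sum_{u\in U_i}\bigl(1-\iota(u)\bigr)
=\Phi(\Lambda)+\frac1{|\Lambda|}\sum_{\omega\in\Lambda}\sum_{i=1}^hp_i(\omega)\geq\Phi(\Lambda)+c.
$$
Combining this with Lemma~\ref{transitive} and~\eqref{induction}, we obtain
\begin{align*}
\Phi(\Omega)&\geq\eta\,\Phi(\mathcal S)+(1-\eta)\bigl(\Phi(\Lambda)+c\bigr)\\
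&\geq\gamma(n-1)+\frac{\delta cs-\gamma s}{1+\delta s}
=\gamma(n-1)+\frac{2\gamma s}{1+\delta s}.
\end{align*}
Since $1+\delta s\leq2s$, the right-hand side is at least $\gamma n$. This proves~\eqref{potential}.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{cor1}]
The transitivity of $H$ gives $G=HG_\alpha$, so Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{cor2}]
We pass to a factorization, as in~\cite{byott,tq}. Identify $N$ with the normal subgroup of translations in $\hol(N)$, and put $G=NH$. A point stabilizer $G_\alpha$ is isomorphic to $G/N$, which is a quotient of $H$. Hence $h^*(G_\alpha)\leq h^*(H)$, and Corollary~\ref{cor1} gives $\lambda(N)\leq\lambda(G)\leq2C\,h^*(H)$. The last assertion holds because the multiplicative group of a skew brace embeds as a regular subgroup into the holomorph of the additive group~\cite{gv}.
\end{proof}

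\end{document}
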